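\documentclass[a4paper,10pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\EW}{\mathrm{EW}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\DE}{\mathrm{DE}}

\begin{document}

\begin{frontmatter}

\title{EW-tableaux, excedances and products of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ehrenborg and van Willigenburg proved that there are as many EW-tableaux of a given shape as there are permutations with a given excedance set, and Selig, Smith and Steingr\'imsson found a bijection between the two. We give a short bijective proof by induction on the number of rows. The bottom row of a tableau is encoded by a set of identical columns, and the largest excedance of a permutation by the decreasing run that follows it in its cycle. Matching the two writes the permutation as a product of cycles, one for each row below the top. The proof uses no graphs, no descents and no earlier results. We then show that the resulting map is the bijection of Selig, Smith and Steingr\'imsson.
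\end{abstract}

\end{frontmatter}

\section{Introduction and preliminaries}\label{sec-intro}

This paper gives a short, self-contained bijective proof of the theorem that relates EW-tableaux to excedances of permutations. The tableaux come from the work of Ehrenborg and van Willigenburg~\cite{EW}. Their name, and the conventions used here, are due to Selig, Smith and Steingr\'imsson~\cite{SSS}.

Ferrers diagrams are drawn left-justified, with the longest row on top. In a filling of such a diagram with 0s and 1s, a \emph{forbidden rectangle} is a pair of rows and a pair of columns that meet in four cells with entries
$\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ or
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

\begin{definition}\label{def-ew}
A filling of a Ferrers diagram with 0s and 1s is an \emph{EW-tableau} if
\begin{enumerate}
\item the top row contains only 1s,
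\item each of the other rows contains a 0, and
\item there is no forbidden rectangle.
\end{enumerate}
\end{definition}

Walk along the southeast border of the diagram, from the top right to the bottom left, and number the steps $0,1,\ldots,n$. This gives each row and each column a label, and $n$ is called the \emph{size} of the tableau. Row $r$ and column $c$ share a cell exactly when $r<c$.

For a permutation $\sigma$ of a finite set of integers, an \emph{excedance bottom} is an element $v$ with $\sigma(v)>v$. We write $[n]=\{1,\ldots,n\}$. The following is \cite[Cor.~4.5]{EW}, in the bijective form given in \cite[Thm.~1.3 and Section~2]{SSS}.

\begin{theorem}\label{main}
For every $R\subseteq[n]$ there is an explicit bijection from the EW-tableaux of size $n$ with set of row labels $\{0\}\cup R$ to the permutations of $[n]$ with set of excedance bottoms $R$.
\end{theorem}

The count in \cite{EW} is obtained by computing the chromatic polynomial of a bipartite graph attached to the diagram. Its linear coefficient is then interpreted in two ways, using an alternating sum of Ehrenborg and Steingr\'imsson~\cite{ES} and a theorem of Greene and Zaslavsky~\cite{GZ} on acyclic orientations.

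The bijection in \cite{SSS} reads the labels of the tableau in a certain order. One shows that the reading never gets stuck, because the corresponding orientation is acyclic, and that the row labels become the descent bottoms of the word that is read. One then proves injectivity, takes surjectivity from the count in \cite{EW}, and converts descents to excedances by a version of the fundamental transformation~\cite{FS}. B\'enyi and Nagy~\cite{BN} use a variant of the same reading, and Ayyer, Hathcock and Tetali~\cite{AHT} treat complete bipartite graphs by topological sorting. Another route passes through Le-tableaux, combining the bijections of Josuat-Verg\`es~\cite{JV} and of Steingr\'imsson and Williams~\cite{SW}.

Our proof needs no intermediate family of objects. It consists of two short lemmas, which say that tableaux and permutations decompose in the same way. Both have precedents. The columns we single out are the copies of the \emph{pivot column} of Josuat-Verg\`es~\cite[Section~3]{JV}, with 0 and 1 interchanged, and the observation that the pivot controls the rest of the bottom row is his. He blanks out all but one of these copies on the way to a Le-diagram. The recurrence that results from counting both sides of Lemma~\ref{lem-perm} is \cite[Prop.~2.5]{ES}, and an analogue for chromatic polynomials is stated at the end of~\cite{EW}. What we add is the step that joins the two: merge the copies of the pivot into one column, and give that column the label of the deleted row.

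The bijection is constructed, and Theorem~\ref{main} proved, in Section~\ref{sec-bij}. In Section~\ref{sec-prop}, which is not needed for that proof, we identify our map with the one in \cite{SSS} and recover its main properties.

\section{The bijection from EW-tableaux to permutations}\label{sec-bij}

We allow gaps in the labels. Let $V$ be a finite set of positive integers and let $R\subseteq V$. Form the diagram with rows labeled by $\{0\}\cup R$, increasing downwards, columns labeled by $V\setminus R$, increasing leftwards, and a cell wherever the row label is less than the column label. (Some rows may be empty.) Let $\EW(V,R)$ be the set of fillings of this diagram that satisfy Definition~\ref{def-ew}, and let $\Exc(V,R)$ be the set of permutations of $V$ with set of excedance bottoms $R$. Theorem~\ref{main} concerns the case $V=[n]$.

The \emph{zero set} of a column is the set of labels of the rows in which it has a~0. Two columns of the same height contain no forbidden rectangle if and only if their zero sets are \emph{nested}, that is, one contains the other.

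When $R\neq\emptyset$, we put
\[
r=\max R,\qquad R'=R\setminus\{r\},\qquad L=\{v\in V: v>r\}.
\]
Thus $r$ labels the bottom row, and $L$ labels the columns that reach it.

\begin{definition}\label{def-reduce}
Let $\T\in\EW(V,R)$, with $R\ne\emptyset$. Among the columns having a 0 in the bottom row, those with the fewest 0s are the \emph{pivots}. Let $S\subseteq L$ be their set of labels. There is at least one pivot, and the pivots are identical, since their zero sets are nested and of equal size. Delete the bottom row and replace all the pivots by a single copy, labeled $r$ and placed according to that label. Call the result $\T'$.
\end{definition}

\begin{lemma}\label{lem-tab}
The map $\T\mapsto(S,\T')$ is a bijection from $\EW(V,R)$ to the set of pairs with $\emptyset\ne S\subseteq L$ and $\T'\in\EW(V\setminus S,R')$.
\end{lemma}

\begin{proof}
The conditions of Definition~\ref{def-ew} survive the deletion of the bottom row. They are also unaffected by reordering the columns of full height, or by adding or removing a duplicate of such a column. Hence $\T'\in\EW(V\setminus S,R')$.

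Conversely, take any pair $(S,\T')$. Replace column $r$ of $\T'$ by one copy for each label in $S$, to get an EW-tableau $\U$. We must show that exactly one bottom row extends $\U$ to an EW-tableau whose pivots are the columns in $S$.

For $c\in L$, let $X_c$ be the zero set of column $c$ in $\U$. These sets are nested, and those with $c\in S$ are all equal, say to $X$. The columns in $S$ must receive a 0. For $c\in L\setminus S$ there are two cases.
\begin{enumerate}
\item If $X_c\supsetneq X$, then column $c$ must receive a 0. Otherwise the zero sets $X_c$ and $X\cup\{r\}$ would not be nested.
\item If $X_c\subseteq X$, then column $c$ must receive a 1. Otherwise it would end in a 0 and have no more 0s than the columns in $S$, so $S$ would not be the set of pivots.
\end{enumerate}
So there is only one candidate for the bottom row, and it contains a 0. With this row, the zero sets of the columns in $L$ are the sets $X_c$ contained in $X$, then $X\cup\{r\}$ for the columns in $S$, and then the sets $X_c\cup\{r\}$ with $X_c\supsetneq X$. They are nested, so the new row creates no forbidden rectangle, and the pivots are exactly the columns in $S$.
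\end{proof}

For a nonempty set $S=\{s_1>s_2>\cdots>s_m\}\subseteq L$, let $\gamma_{r,S}$ be the cycle $(r\ s_1\ s_2\ \cdots\ s_m)$. We compose permutations from right to left, and regard a permutation of $V\setminus S$ as fixing each element of $S$.

\begin{lemma}\label{lem-perm}
The map $(S,\sigma')\mapsto\sigma'\gamma_{r,S}$ is a bijection from the set of pairs with $\emptyset\ne S\subseteq L$ and $\sigma'\in\Exc(V\setminus S,R')$ to $\Exc(V,R)$.
\end{lemma}

\begin{proof}
Multiplying by $\gamma_{r,S}$ replaces the step $r\mapsto\sigma'(r)$ in the cycles of $\sigma'$ by
\[
r\mapsto s_1\mapsto s_2\mapsto\cdots\mapsto s_m\mapsto\sigma'(r),
\]
and changes nothing else. Since $\sigma'(r)\le r$, the first of these steps goes up and the others go down. So the product lies in $\Exc(V,R)$.

Conversely, let $\sigma\in\Exc(V,R)$. Follow its cycle from $r$ until it next reaches an element that is at most $r$. The elements passed on the way form the only possible set $S$, and deleting them from the cycle gives the only possible $\sigma'$. This set is nonempty because $\sigma(r)>r$. Its elements are distinct and exceed $\max R$, so they are passed in decreasing order, and therefore $\sigma=\sigma'\gamma_{r,S}$. Finally, $\sigma'(r)\le r$ and $\sigma'$ agrees with $\sigma$ on the rest of $V\setminus S$, so $\sigma'\in\Exc(V\setminus S,R')$.
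\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We define bijections $\Theta\colon\EW(V,R)\to\Exc(V,R)$, for all $V$, by induction on $|R|$. If $R=\emptyset$, the only tableau is a single row of 1s and the only permutation is the identity, and $\Theta$ sends one to the other. Otherwise set
\[
\Theta(\T)=\Theta(\T')\,\gamma_{r,S}.
\]
By Lemma~\ref{lem-tab}, the induction hypothesis and Lemma~\ref{lem-perm}, this is a composite of three bijections,
\[
\T\ \longmapsto\ (S,\T')\ \longmapsto\ (S,\Theta(\T'))\ \longmapsto\ \Theta(\T')\,\gamma_{r,S}.\qedhere
\]
\end{proof}

Explicitly, if $R=\{e_1<\cdots<e_k\}$ and $S_i$ is the set of pivots found when row $e_i$ is deleted, then
\[
\Theta(\T)=\gamma_{e_1,S_1}\,\gamma_{e_2,S_2}\cdots\gamma_{e_k,S_k}.
\]

\begin{figure}[ht]
\centering
\small
\setlength{\arraycolsep}{3.5pt}
$
\begin{array}{c|ccccc}
 &8&7&6&5&2\\\hline
0&\mathbf{1}&1&1&\mathbf{1}&1\\
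1&\mathbf{1}&0&1&\mathbf{1}&0\\
3&\mathbf{0}&0&0&\mathbf{0}&\\
4&\mathbf{0}&0&1&\mathbf{0}&
\end{array}
\ \xrightarrow{(4\,8\,5)}\
\begin{array}{c|cccc}
 &7&6&4&2\\\hline
0&1&\mathbf{1}&\mathbf{1}&1\\
1&0&\mathbf{1}&\mathbf{1}&0\\
3&0&\mathbf{0}&\mathbf{0}&
\end{array}
\ \xrightarrow{(3\,6\,4)}\
\begin{array}{c|ccc}
 &7&3&2\\\hline
0&\mathbf{1}&1&\mathbf{1}\\
1&\mathbf{0}&1&\mathbf{0}
\end{array}
\ \xrightarrow{(1\,7\,2)}\
\begin{array}{c|cc}
 &3&1\\\hline
0&1&1
\end{array}
$
\caption{Deleting the rows of an EW-tableau. Labels are shown on the top and left, pivots are in bold, and each arrow carries its cycle.\label{fig-ex}}
\end{figure}

\begin{example}
The tableau $\T$ on the left of Figure~\ref{fig-ex} has $V=[8]$ and $R=\{1,3,4\}$. Columns 8, 7 and 5 end in a 0 in the bottom row. Column 7 has more 0s than the other two, so the pivots are 8 and 5, and they merge into a column labeled~4. Two more steps give
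\[
\Theta(\T)=(1\ 7\ 2)(3\ 6\ 4)(4\ 8\ 5)=71683425,
\]
whose excedance bottoms are 1, 3 and 4.
\end{example}

\section{Properties of the bijection}\label{sec-prop}

The same recursion accounts for the description by words in \cite{SSS}. A \emph{word on $V$} lists each element of $V$ once, and a \emph{descent bottom} is a letter immediately preceded by a larger one. For $\T\in\EW(V,R)$, define a word $w(\T)$ as follows. If $R=\emptyset$, list $V$ in increasing order. Otherwise, insert the elements of $S$ into $w(\T')$, in increasing order, immediately before $r$. In Figure~\ref{fig-ex}, from right to left, the words are $13$, $2713$, $271463$ and $27158463$.

\begin{proposition}\label{prop-word}
The map $w$ is a bijection from $\EW(V,R)$ to the words on $V$ with set of descent bottoms $R$. For $e\in R$ and a column label $c>e$, the cell $(e,c)$ of $\T$ contains a 0 if and only if $c$ comes before $e$ in $w(\T)$.
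\end{proposition}

\begin{proof}
We use induction on $|R|$, the case $R=\emptyset$ being clear. The letter $r$ is not a descent bottom of $w(\T')$, so the insertion makes $r$ a descent bottom and affects no other letter's status. Conversely, in a word with set of descent bottoms $R$, take the longest string of letters greater than $r$ immediately preceding $r$. It is nonempty and increasing, it is the only possible inserted string, and deleting it leaves a word with set of descent bottoms $R'$. With Lemma~\ref{lem-tab}, this proves the first claim.

For $e\ne r$ the second claim is inherited from $\T'$, since the pivots are copies of column $r$ of $\T'$ and are inserted next to $r$. For $e=r$ it is clear when $c\in S$, so let $c\in L\setminus S$. By induction, the sets $X_c$ and $X$ in the proof of Lemma~\ref{lem-tab} consist of the elements of $R'$ that come after $c$ and after $r$, respectively, in $w(\T')$. If $c$ comes after $r$, then $X_c\subseteq X$ and the cell contains a 1. If $c$ comes before $r$, then, as $c>r$ and $r$ is not a descent bottom of $w(\T')$, some element of $R'$ lies strictly between them. So $X_c\supsetneq X$ and the cell contains a 0.
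\end{proof}

The bijection of \cite{SSS} is the composite $\DE\circ\Psi$ of the following two maps.
\begin{itemize}
\item To compute the word $\Psi(\T)$, erase the top row. Then alternately read all unread columns with no 1 left, by increasing label, and all unread rows with no 0 left, by decreasing label. Entries are erased as their row or column is read.
\item To compute $\DE$ of a word, cut it after each right-to-left minimum, that is, after each letter smaller than all later ones. In each piece, send the first letter to the last, and every other letter to its predecessor.
\end{itemize}

\begin{proposition}
For every EW-tableau $\T$ we have $\Psi(\T)=w(\T)$ and $\DE(\Psi(\T))=\Theta(\T)$.
\end{proposition}

\begin{proof}
Split $w(\T)$ into maximal blocks of column labels and of row labels. By Proposition~\ref{prop-word}, the first block consists of columns, the column blocks increase and the row blocks decrease. Suppose $\Psi$ has read exactly the blocks before a column block $B$. The 1s in the columns of $B$ lie in the top row or in rows that come earlier in $w(\T)$, so they have been erased. If $c$ is a column in a later block, let $e$ be the last row label before it. Then $e$ is unread, and $e<c$ because no letter after $e$, up to and including $c$, is a descent bottom. So column $c$ still has a 1 in row $e$. Hence $\Psi$ reads exactly $B$ next. The argument for a row block is the same, with rows and columns, 0 and 1, and the two inequalities interchanged. Thus $\Psi(\T)=w(\T)$.

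The map $\DE$ sends an increasing word to the identity. Inserting $s_m\cdots s_1$ immediately before the smaller letter $r$ does not change the right-to-left minima, so its effect on $\DE$ is to insert $s_1,\ldots,s_m$ after $r$ in its cycle. This is multiplication by $\gamma_{r,S}$, and $\DE(w(\T))=\Theta(\T)$ follows by induction.
\end{proof}

\end{document}
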